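# A single minimum of the gas-liquid critical temperature and reentrant condensation of spin fluids in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the Kac limit the gas-liquid critical temperature of a classical XY or Heisenberg fluid has exactly one minimum as a function of the magnetic field. This holds for every reference equation of state with a continuous compressibility that is small enough at high density. For a three-dimensional cell fluid with Yukawa exchange of long but finite range we prove, without any closure approximation, that the effect survives. At a suitable fixed temperature the fluid condenses in weak and in strong fields, and its pressure is analytic in the chemical potential at an intermediate field.

PACS numbers: 64.70.Fx, 75.50.Mm, 05.70.Jk, 05.50.+q

Particles coupled by a ferromagnetic exchange attract each other only as far as their spins are aligned. A magnetic field thus acts on their condensation in two opposite ways. It strengthens the mean attraction, and it makes the alignment less sensitive to the density. For Ising spins the mean field (MF) theory gives a falling critical temperature [1], while for Heisenberg spins a rise was found in strong fields [2]. Sokolovska and Sokolovskii [3] discovered that the Heisenberg fluid shows both trends. Their evidence consisted of MF phase diagrams computed with the Carnahan-Starling equation of state and, at finite range, of the mean spherical approximation (MSA). Fenz, Folk, Mryglod and Omelyan [4] confirmed the effect by simulations of XY and Heisenberg fluids. They also discussed the MF shifts of the critical temperature, of order $h^{2/5}$ in weak fields $h$ and $1/h$ in strong ones. Integral equations for the XY fluid lead to the same picture [5].

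To our knowledge, the curve between these two regimes has been obtained only numerically and for particular equations of state, and the effect has not been proved at any finite range. Rigorous work has addressed other questions. These include the Kac limit itself [6], the convergence of the Kac-Ising critical temperature to its MF value [7], and the existence of first order transitions in diluted spin models [8], in models close to mean field [9] and in a box model of a simple fluid [10]. In this letter we show that the nonmonotonic effect follows from a convexity property of a single spin. This fixes the shape of the whole critical line for all spin dimensions $n\ge2$ (Theorem 1). We then prove that the exact critical temperature of a cell fluid converges to this line as the range grows (Theorem 2), which establishes reentrant condensation at finite range.

We consider particles carrying unit spins in $\mathbb R^n$, $n\geq 2$, in a field $h\mathbf e$ with $h\ge0$ and $|\mathbf e|=1$. The temperature is $t$, and the units are such that the space integral of the exchange equals one. For the model of Ref. [3] this means $t=k_{\rm B}T/K$, $h=\mu B_0/K$ and $\rho=24\eta$, where $\eta$ is the packing fraction. Let $f(\rho)$, $0\le\rho\le\bar\rho$, be the free energy density of the nonmagnetic reference fluid divided by $t$. We assume that its reduced compressibility $\kappa=1/(\rho f'')$ satisfies

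$$
\kappa \text{ is continuous on }[0,\bar\rho],\qquad \kappa>0\text{ on }(0,\bar\rho),\qquad \kappa(\bar\rho)<\frac3{n+2}. \tag{1}
$$

The Carnahan-Starling fluid qualifies, since its $\kappa$ vanishes at $\eta=1$. No monotonicity of $\kappa$ is required.

Let $e^{\psi(y)}$ be the average of $e^{y\,\mathbf e\cdot\mathbf S}$ over the unit sphere. The MF free energy, whose double-tangent construction describes the Kac limit, is

$$
F(\rho)=f(\rho)-\max_{y\ge0}\Big[\rho\psi(y)-\frac t2\Big(y-\frac ht\Big)^2\Big]. \tag{2}
$$

The critical temperature $t_c(h)$ is the supremum of the temperatures at which $F$ is not convex.

We begin with a single spin. Its magnetization is $L(y)=\psi'(y)=I_{n/2}(y)/I_{n/2-1}(y)$, the Langevin function for $n=3$. Put

$$
u=L^2,\qquad v=L',\qquad w=L/y,\qquad g=(w-v)/u .
$$

Since $v>0$ is a variance, $u$ increases from 0 to 1 with $y$, and we may use it as the independent variable. Dots denote derivatives in $u$ and primes derivatives in $y$. The Bessel equation and its series solution give

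$$
v=1-u-(n-1)w,\qquad w=\frac1n-\frac{u}{n+2}-\frac{4n\,u^2}{(n+2)^2(n+4)}+\dots \tag{3}
$$

In particular $v=w=0$ at $u=1$. We need three properties.

(a) $0<g<-\dot v$ for $0\le u<1$.

(b) $v$ is strictly convex in $u$, with $\dot v(0)=-3/(n+2)$ and $\dot v(1)=0$.

(c) $g$ decreases strictly from $2/(n+2)$ to $0$.

Property (a) amounts to the convexity of $r=y/L$, which is due to Simpson and Spector [11]. We include a short proof. By (3),

$$
yr'=y^2+nr-r^2,\qquad r(0)=n,\quad r'(0)=0,\quad r''(0)=\frac2{n+2}. \tag{4}
$$

Let $a_0=(n-1)/2$. The function $r-y-a_0$ starts positive. At a zero its derivative would be $a_0(a_0+1)/y>0$, so it has no first zero, and $r>y+a_0$. Suppose $r''$ has a first zero. Differentiating (4) once and twice gives there $r'=y/(r-a_0)\in(0,1)$ and $yr'''=2(1-r'^2)>0$, which is impossible at a first zero. Hence $r''>0$, and $r'>0$ for $y>0$. From $w'=-gu/y$ and $u'=2Lv$ one finds

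$$
r'=yg,\qquad r''=-2rv\,(g+\dot v),
$$

and (a) follows.

For (b), the same two derivatives give $2uv\dot w=w(v-w)$, so $\dot w<0$. Differentiate this identity twice in $u$. Where $\ddot w=0$ we also have $\ddot v=0$ by (3), and what remains is

$$
2uv\,\dddot w=-2\dot w\,(\dot v+\dot w).
$$

The right side is negative, because $\dot w<0$ and $\dot v<0$. As $\ddot w(0)<0$, the function $\ddot w$ cannot have a first zero. Thus $w$ is strictly concave, and $v$ is strictly convex by (3), which also gives $\dot v(0)$. Next, $r$ is convex and $r/y\to1$ as $y\to\infty$, so $r'\to1$ and $yv=L-ur'\to0$. Since $1-u>(n-1)L/y$, we obtain $v/(1-u)\to0$, that is, $\dot v(1)=0$. Finally, $g=1+n[w(u)-w(0)]/u$, so the concavity of $w$ gives (c).

We return to the fluid. For $h>0$ the maximum in (2) is attained at the solution of

$$
t=\rho w+h/y. \tag{5}
$$

The right side decreases from $\infty$ to 0 as $y$ grows. The solution is therefore unique and decreasing in $t$, and it satisfies $t>\rho w>\rho v$. Differentiating (2) twice in $\rho$ yields

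$$
F''(\rho)=\frac1{\rho\kappa}-\frac{u}{t-\rho v}. \tag{6}
$$

So $F''$ has the sign of $t-\rho(\kappa u+v)$. By (5), this is the sign of $h-\rho yu[\kappa-g(u)]$.

Fix $\rho>0$ with $\kappa>0$. Define $u_0$ by $g(u_0)=\kappa$ if $\kappa<2/(n+2)$, and set $u_0=0$ otherwise. By (c), the function $\rho yu[\kappa-g(u)]$ is nonpositive for $u\le u_0$, and it increases strictly from 0 to $\infty$ on $(u_0,1)$. Equating it to $h$ defines $u(\rho,h)$, which increases strictly from $u_0$ to 1 as $h$ runs from 0 to $\infty$. Consequently $F''(\rho)$ has the sign of $t-\tau(\rho,h)$, where

$$
\tau(\rho,h)=\rho\,[\kappa(\rho)\,u+v(u)]\Big|_{u=u(\rho,h)} . \tag{7}
$$

At $h=0$ the maximizer in (2) is $y=0$ for $t\ge\rho/n$ and solves $t=\rho w$ otherwise. The same calculation shows that $F''(\rho)<0$ exactly when $t<\rho w(u_0)=\tau(\rho,0)$.

The spinodal temperature $\tau$ is continuous on $[0,\bar\rho]\times[0,\infty]$ if we set it to zero where $\rho\kappa=0$. Indeed, it tends to zero uniformly in $h$ as $\rho\to0$, and also as $\kappa\to0$, because then $u_0\to1$. Therefore

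$$
t_c(h)=\max_\rho\tau(\rho,h) \tag{8}
$$

is positive and continuous on $[0,\infty]$, with $t_c(\infty)=\max_\rho\rho\kappa$.

**Theorem 1.** *For every $n\ge2$ and every reference fluid satisfying (1), there is a field $h_*\in(0,\infty)$ such that $t_c$ decreases strictly on $[0,h_*]$ and increases strictly on $[h_*,\infty]$.*

Take $h_1<h<h_2$, and let $\rho$ attain the maximum (8) at $h$. The bracket in (7) is strictly convex in $u$, and $u(\rho,\cdot)$ is strictly increasing. Hence

$$
t_c(h)=\tau(\rho,h)<\max_{i=1,2}\tau(\rho,h_i)\le\max_{i=1,2}t_c(h_i).
$$

A continuous function with this property has a unique minimum and is strictly monotone on each side of it. It remains to exclude $h_*=0$ and $h_*=\infty$.

Let $\rho$ maximize $\tau(\cdot,0)$. We claim that the slope $\kappa+\dot v(u_0)$ of the bracket in (7) is negative. If $\kappa<2/(n+2)$, then $\kappa=g(u_0)$ and the claim is (a). Otherwise $u_0=0$ and $\tau=\rho/n$, which increases with $\rho$. A maximum then requires $\kappa=2/(n+2)$ or $\rho=\bar\rho$, and in both cases $\kappa<3/(n+2)=-\dot v(0)$.

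By continuity the slope stays negative for small $h$ and for $\rho$ in a neighborhood of the compact set of maximizers. There $\tau(\rho,h)<\tau(\rho,0)\le t_c(0)$. Outside this neighborhood $\tau(\rho,0)$ is bounded away from $t_c(0)$, and so is $\tau(\rho,h)$ for small $h$. Thus $t_c(h)<t_c(0)$ for small $h>0$.

At a maximizer of $\tau(\cdot,\infty)$ the slope is $\kappa+\dot v(1)=\kappa>0$. The same argument gives $t_c(h)<t_c(\infty)$ for large finite $h$. This proves Theorem 1.

Part of the conclusion needs no assumption on $f$. Fix $\rho$ and $t$. For each $c>0$, the condition $u/(t-\rho v)\le c$ reads $u+c\rho v(u)\le ct$ and so selects an interval of $u$. By (5), $u$ increases with $h$. The last term of (6) at an intermediate field is therefore at most the larger of its values at the two outer fields. Reading (6) in the sense of distributions, we see that at any temperature the fields $h>0$ for which $F$ is convex form an interval, possibly empty. This covers the exact hard-sphere free energy, whatever its singularities, and any added isotropic van der Waals attraction.

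At finite range fluctuations must be controlled, and we do this for a cell fluid. Space is divided into unit cells $x\in\mathbb Z^d$, $d\ge3$. A cell holds $k_x\in\{0,\dots,M\}$ particles with weight $Q_{k_x}e^{\nu k_x}$, where $M\geq1$, all $Q_k>0$, and $\nu$ is the chemical potential divided by $t$. The case $M=1$ is the usual magnetic lattice gas. Taking for $Q_k$ the canonical partition function of $k$ hard spheres in a cell gives spheres that exclude each other within cells, in the spirit of Ref. [10]. With $\mathbf s_x$ the sum of the spins in cell $x$, the energy is

$$
H=-\frac12\sum_{x,x'}J_{xx'}\,\mathbf s_x\cdot\mathbf s_{x'}-h\sum_x\mathbf e\cdot\mathbf s_x,\qquad J_{xx'}=\tanh^d(z/2)\,e^{-z|x-x'|_1}. \tag{9}
$$

Here $\sum_{x'}J_{xx'}=1$, and $1/z$ is the range. The self-interaction of a particle included in (9) only shifts $\nu$.

We work on cubic tori $\Lambda$ of even side with periodized $J$. The pressure divided by $t$ is the convex function $p_z(\nu)=\lim|\Lambda|^{-1}\ln Z_\Lambda$. The exact critical temperature $t_c^z(h)$ is the supremum of the temperatures at which the density $p_z'(\nu)$ has a jump.

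The reference pressure is $P(\nu)=\ln\sum_kQ_ke^{\nu k}$, and $f$ is its Legendre transform. The compressibility $\kappa=P''/P'$ tends to 1 as $\rho\to0$ and to 0 as $\rho\to M$. So (1) holds with $\bar\rho=M$, and Theorem 1 describes the corresponding $t_c(h)$.

**Theorem 2.** *Consider the fluid (9) with $n\ge2$ and $d\ge3$.*

*(A) Let $h\ge0$ and $t<t_c(h)$. For all sufficiently small $z>0$ the density has a jump, whose size is bounded below independently of $z$.*

*(B) Let $h>0$ and $t_0>t_c(h)$. For all sufficiently small $z>0$, the pressure is analytic in $\nu$ on the whole real axis at every $t\ge t_0$.*

*In particular, $t_c^z(h)\to t_c(h)$ as $z\to0$ for every $h>0$, and $\liminf_{z\to0}t_c^z(0)\ge t_c(0)$.*

Both parts start from a Gaussian representation. Below, $c$ denotes constants independent of $z$, $\nu$ and large $\Lambda$, and in part (B) also of $t\ge t_0$. Put $\mathbf b=h\mathbf e/t$ and

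$$
W(\mathbf y)=P\big(\nu+\psi(|\mathbf y|)\big),\qquad U(\mathbf y)=\frac t2|\mathbf y-\mathbf b|^2-W(\mathbf y).
$$

Thus $e^{W}$ is the partition function of one cell in the reduced field $\mathbf y$. Legendre duality and (2) give the MF pressure

$$
p_0(\nu)=-\min U=\max_\rho[\nu\rho-F(\rho)].
$$

The Fourier transform of the exchange is

$$
\hat J(q)=\prod_{i=1}^d\Big(1+\frac{1-\cos q_i}{\cosh z-1}\Big)^{-1}\in(0,1]. \tag{10}
$$

We may therefore write

$$
Z_\Lambda=\mathbb E\exp\sum_xW(\mathbf b+\boldsymbol\phi_x), \tag{11}
$$

where the $n$ components of $\boldsymbol\phi$ are independent centered Gaussian fields with covariance $J/t$.

First we check that $p_z\to p_0$. The Gibbs-Bogoliubov inequality, with independent cells in a field minimizing $U$, gives $p_z\ge p_0$. Conversely, for $0<\epsilon<1$ we have $W(\mathbf b+\boldsymbol\phi)\le p_0^\epsilon+(1-\epsilon)t|\boldsymbol\phi|^2/2$. Since $W$ is Lipschitz, the best constant $p_0^\epsilon$ tends to $p_0$ as $\epsilon\to0$. Inserting this in (11) and using

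$$
\det[1-(1-\epsilon)J]^{-n/2}\le\exp\big(n\,{\rm Tr}J/2\epsilon\big),
$$

we get $p_z\le p_0^\epsilon+cz^d/\epsilon$. Let $z\to0$ and then $\epsilon\to0$.

For part (A) we follow the forbidden-gap strategy of Ref. [9]. As $F$ is not convex, $p_0$ has a kink at some $\nu_0$, with slopes $\rho_g<\rho_l$. Let $\boldsymbol\xi_x=(\mathbf s_x,k_x)$. Its mean in an isolated cell subject to an exchange field $\mathbf m$ is

$$
\mathbf A(\mathbf m)=(\nabla W,\partial_\nu W)(\mathbf b+\mathbf m/t).
$$

At $\nu_0$, the solutions of $\mathbf m=\nabla W(\mathbf b+\mathbf m/t)$ have only finitely many different densities $\partial_\nu W$. Indeed, $\mathbf m$ lies on the field axis if $h>0$, and only $|\mathbf m|$ matters if $h=0$. In either case one has a nontrivial analytic equation in one variable with $|\mathbf m|\le M$. Choose $\rho_g<\rho_1<\rho_2<\rho_l$ so that $[\rho_1,\rho_2]$ contains none of these densities.

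The coupling (9) is reflection positive [9,12]. Hence, for any single-cell weight with bounded spins, the unitary Fourier transform of $\mathbf s$ obeys the infrared bound [12]

$$
\langle|\hat{\mathbf s}(q)|^2\rangle\le\frac{nt}{1-\hat J(q)},\qquad q\ne0 .
$$

By (10), $\hat J^2/(1-\hat J)\le(\cosh z-1)/\sum_i(1-\cos q_i)$, which is integrable for $d\ge3$. With a bar denoting the average over $\Lambda$, we obtain

$$
\big\langle|(J\mathbf s)_0-\bar{\mathbf s}|^2\big\rangle\le cz^2. \tag{12}
$$

The vector $\mathbf G=\bar{\boldsymbol\xi}-\mathbf A(\bar{\mathbf s})$ is bounded and translation invariant. It changes by $O(1/|\Lambda|)$ when cell 0 is changed. Given all other cells, the mean of $\boldsymbol\xi_0$ is $\mathbf A((J\mathbf s)_0)+O(z^d)$. Since $\mathbf A$ is Lipschitz, (12) gives

$$
\begin{aligned}
\langle|\mathbf G|^2\rangle&=\big\langle\mathbf G\cdot[\boldsymbol\xi_0-\mathbf A(\bar{\mathbf s})]\big\rangle\\
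&=\big\langle\mathbf G\cdot[\mathbf A((J\mathbf s)_0)-\mathbf A(\bar{\mathbf s})]\big\rangle+O(z^d+|\Lambda|^{-1})\le c\,(z+|\Lambda|^{-1}).
\end{aligned} \tag{13}
$$

Suppose that, along a sequence $z\to0$, the derivative $p_z'(\nu_z)$ exists at some $\nu_z$ and lies in $[\rho_1,\rho_2]$. Convexity and $p_z\to p_0$ force $\nu_z\to\nu_0$. Differentiability implies that $\bar k$ converges in probability to $p_z'(\nu_z)$ as $\Lambda$ grows. By (13) we can then select configurations for which $\mathbf G\to0$ and $\bar k$ approaches $[\rho_1,\rho_2]$. A limit point of their $\bar{\boldsymbol\xi}$ solves the MF equation at $\nu_0$ with a density in $[\rho_1,\rho_2]$, a contradiction.

For small $z$ the monotone function $p_z'$ therefore avoids $[\rho_1,\rho_2]$. It takes values on both sides of this interval, because $p_z\to p_0$. So it jumps by at least $\rho_2-\rho_1$, which proves (A).

Part (B) requires more than $p_z\to p_0$, since that limit would allow small jumps. We first show that $U$ has a unique minimizer $\mathbf y_*$ and that, for some $\delta>0$,

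$$
U(\mathbf y_*+\boldsymbol\phi)-U(\mathbf y_*)\ge\frac{\delta t}2|\boldsymbol\phi|^2\qquad\text{for all }\boldsymbol\phi,\ \nu\text{ and }t\ge t_0. \tag{14}
$$

As $W$ is radial and $h>0$, every minimizer has the form $y\mathbf e$ with $y>0$. A stationary point on this half-line satisfies (5) with $\rho=P'(\nu+\psi(y))$. The Hessian of $U$ there has transverse eigenvalue $t-\rho w=h/y>0$ and longitudinal eigenvalue $t-\rho(\kappa u+v)$. The latter is positive by (6)–(8), because $t>t_c(h)$. All stationary points on the half-line are thus strict local minima, so there is only one.

The function $W-W(0)$ extends continuously, with its derivatives, to $\nu=\pm\infty$. There $P''=0$ and the longitudinal eigenvalue is $t-\rho v>0$, so the same conclusion holds. Moreover, $|\nabla W|\le M$ makes (14) automatic for large $|\boldsymbol\phi|$. Compactness now gives (14) for $\nu\in[-\infty,\infty]$ and $t_0\le t\le2M^2$. For $t\ge2M^2$ it holds with $\delta=1/2$, since $\nabla^2W\le M^2$.

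Next we expand about $\mathbf y_*$, in the manner of the expansions about mean field of Ref. [13]. Choose spin axes in which $\nabla^2W(\mathbf y_*)$ is diagonal, with entries $D_a\ge0$. Put $t_a=t-D_a\ge\delta t$ and $B(\boldsymbol\phi)=\frac12\sum_at_a\phi_a^2$. Let $V(\boldsymbol\phi)$ be $W(\mathbf y_*+\boldsymbol\phi)$ minus its Taylor polynomial of second order. By (14) and the boundedness of the spins,

$$
V\le(1-\delta)B,\qquad|V|\le c|\boldsymbol\phi|^3. \tag{15}
$$

Shift the field in (11) by the constant $\mathbf y_*-\mathbf b$. The linear terms cancel, because $J$ preserves constants and $\nabla U(\mathbf y_*)=0$. Up to a positive factor, $Z_\Lambda$ becomes $\mathbb E_C\prod_xe^{V(\boldsymbol\phi_x)}$, where component $a$ now has covariance

$$
C^a=(tJ^{-1}-D_a)^{-1}=\frac1t\sum_{l\ge0}(D_a/t)^lJ^{l+1}.
$$

This matrix has positive entries, and its norm and row sums equal $1/t_a$. Like those of $J$, its entries change by a factor of at most $e^z$ when one index moves by one step.

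Group the cells into cubic blocks $i$ of side $\lceil1/z\rceil$, each with $N\ge z^{-d}$ cells, and use only tori tiled by these blocks. Let $\bar C_{ij}$ be the largest entry of any $C^a$ between blocks $i$ and $j$. The entries of each $C^a$ between two given blocks are comparable, so

$$
\sum_j\bar C_{ij}\le\frac c{Nt}. \tag{16}
$$

Now replace $\nu$ by $\nu+\zeta$ with complex $|\zeta|\le N^{-2}$, keeping $\mathbf y_*$ and $C$ fixed. This adds $(W_{\nu+\zeta}-W_\nu)(\mathbf y_*+\boldsymbol\phi)$ to $V$. Let $\Phi_i=\prod_{x\in i}e^{V(\boldsymbol\phi_x)}$ with this new $V$. To bound its derivatives we use the submultiplicative Taylor norm (see Ref. [14])

$$
\|\Phi\|_\phi=\sum_\alpha\frac{\theta^{|\alpha|}}{\alpha!}|\partial^\alpha\Phi(\phi)|,\qquad\theta=N^{-1/3},
$$

where $\alpha$ runs over multi-indices.

Since $|\mathbf s_x|$ and $k_x$ are at most $M$, the function $W_{\nu+\zeta}(\mathbf y+\mathbf y')-W_\nu(\mathbf y)$ is analytic and bounded for $(\mathbf y',\zeta)$ in a fixed complex polydisc. This holds uniformly in real $\mathbf y$ and $\nu$. By Cauchy's estimates the added term has norm $O(|\zeta|)$. For the original $V$, which vanishes to third order at the origin, the terms with $\alpha\ne0$ sum to at most

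$$
c(\theta|\boldsymbol\phi|^2+\theta^2|\boldsymbol\phi|+\theta^3)\le 2c(\theta|\boldsymbol\phi|^2+\theta^3).
$$

The norm of an exponential is at most the exponential of the real part of its argument plus these derivative terms. Using (15) and $N\theta^3=1$, we get for large $N$

$$
\|\Phi_i\|_\phi\le c\exp\Big[\Big(1-\frac\delta2\Big)\sum_{x\in i}B(\boldsymbol\phi_x)\Big]. \tag{17}
$$

The forest interpolation formula [15] states that $\mathbb E_C\prod_i\Phi_i$ equals the sum of $\prod_XK(X)$ over all partitions of the blocks into sets $X$, where

$$
K(X)=\sum_T\int_{[0,1]^T}d\lambda\;\mathbb E_{C(\lambda)}\Big[\prod_{ij\in T}\Delta_{ij}\prod_{i\in X}\Phi_i\Big],\qquad\Delta_{ij}=\sum_a\sum_{x\in i,\,x'\in j}C^a_{xx'}\frac{\partial^2}{\partial\phi_{xa}\partial\phi_{x'a}} .
$$

Here $T$ runs over the trees spanning $X$. The covariance $C(\lambda)$ is $C$ restricted to $X$, with the entries between different blocks $i,j$ multiplied by the smallest $\lambda$ on the path from $i$ to $j$. It is a convex combination of block-diagonal truncations of $C$, so $0\le C^a(\lambda)\le1/t_a$. By (16), its diagonal entries are at most $c/(Nt)$. Hence

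$$
\mathbb E_{C(\lambda)}\exp\Big[\Big(1-\frac\delta2\Big)\sum_{i\in X}\sum_{x\in i}B(\boldsymbol\phi_x)\Big]\le\exp\Big[\frac1\delta\sum_at_a{\rm Tr}\,C^a(\lambda)\Big]\le e^{c|X|}.
$$

Together with (17), this also supplies the integrability needed for the forest formula.

A block of degree $d_i$ in $T$ is differentiated $d_i$ times. The absolute values of all such derivatives of $\Phi_i$ sum to at most $d_i!\,\theta^{-d_i}\|\Phi_i\|_\phi$. Therefore

$$
|K(X)|\le c^{|X|}\sum_T\prod_{i\in X}d_i!\prod_{ij\in T}\theta^{-2}\bar C_{ij}.
$$

On $m\ge2$ labeled vertices there are $(m-2)!/\prod_i(d_i-1)!$ trees with given degrees. There are at most $4^m$ degree sequences, and $\prod_id_i\le2^m$. So $\sum_T\prod_id_i!\le8^m(m-2)!$. We sum over the positions of the blocks from the leaves inward by (16), and divide by the $(m-1)!$ labelings of the blocks other than $i$. This gives

$$
\sum_{X\ni i,\ |X|=m}|K(X)|\le(cN^{-1/3})^{m-1}. \tag{18}
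$$

All single blocks have the same weight $K_1=\mathbb E_C\Phi_i$. At $\zeta=0$, Jensen's inequality with (15) and (16) gives $K_1\ge\exp(-cN^{-1/2})$. A nonzero $\zeta$ multiplies the positive integrand by $1+O(1/N)$. Thus $|K_1|\ge1/2$ for large $N$.

After a factor $K_1$ is extracted for each block, $Z_\Lambda$ is proportional to the partition function of disjoint sets $X$, $|X|\ge2$, with activities $K(X)/K_1^{|X|}$. Such a partition function does not vanish if

$$
\sum_{X\ni i,\ |X|\ge2}|K(X)|\,|K_1|^{-|X|}e^{|X|}\le1
$$

for every $i$ [16]. By (18) this holds for small $z$, uniformly in $\nu$, $t\ge t_0$ and $\Lambda$.

Hence $Z_\Lambda$ has no zeros in the strip $|{\rm Im}\,\nu|<N^{-2}$. The functions $|\Lambda|^{-1}\ln Z_\Lambda$ are analytic there, have real parts locally uniformly bounded above, and converge on the real axis. By Vitali's theorem their limit is analytic. This proves (B) and completes the proof of Theorem 2.

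The two theorems together give reentrance. Fix any temperature with

$$
t_c(h_*)<t<\min\{t_c(0),t_c(\infty)\}.
$$

This interval is never empty, and the equation $t_c(h)=t$ has exactly two roots $h_-<h_+$. Take any fields $0\le h_1<h_-<h_2<h_+<h_3$. For all sufficiently small $z>0$, the fluid (9) has a density jump at $h_1$ and at $h_3$. At $h_2$ it has none, at any chemical potential and at this or any higher temperature. In particular,

$$
t_c^z(h_2)<\min\{t_c^z(h_1),\,t_c^z(h_3)\}.
$$

For the lattice gas the ends of the critical line are explicit. Here $\kappa=1-\rho$, so $t_c(\infty)=1/4$. For $\rho\le n/(n+2)$ we have $\tau(\rho,0)=\rho/n$. For larger $\rho$ we have $\rho=1-g(u_0)$, and the Bessel recurrence gives

$$
\tau(\rho,0)=\frac{r-n}{y^2}=\frac{I_{n/2+1}(y)}{yI_{n/2}(y)}<\frac1{n+2}.
$$

So $t_c(0)=1/(n+2)$. The Heisenberg line falls from $1/5$ and then rises to $1/4$, and the XY line begins and ends at $1/4$. For large $n$ the line ends far above its starting point, yet the initial fall is still present. For Ising spins $v=1-u$ is linear, so the strict convexity (b) is absent, in accord with the monotone line found in Refs. [1,4].

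Theorem 1 applies to the Kac limit of the continuum model of Ref. [3] with the equation of state used there. Theorem 2 is restricted to fluids whose repulsion acts within cells. To extend its proof to unrestricted hard spheres, one would need control of the hard-sphere fluid at liquid densities. Our estimates also require a long range, so they do not decide whether the minimum disappears for very short-range exchange, as the MSA suggests [3].

---

[1] F. Schinagl, H. Iro, and R. Folk, Eur. Phys. J. B **8**, 113 (1999).

[2] F. Lado and E. Lomba, Phys. Rev. Lett. **80**, 3535 (1998); F. Lado, E. Lomba, and J. J. Weis, Phys. Rev. E **58**, 3478 (1998).

[3] T. G. Sokolovska and R. O. Sokolovskii, arXiv:cond-mat/9810244.

[4] W. Fenz, R. Folk, I. M. Mryglod, and I. P. Omelyan, Phys. Rev. E **68**, 061510 (2003); arXiv:cond-mat/0307659.

[5] I. P. Omelyan, W. Fenz, I. M. Mryglod, and R. Folk, Phys. Rev. Lett. **94**, 045701 (2005); arXiv:cond-mat/0409715.

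[6] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[7] M. Cassandro and E. Presutti, Markov Process. Related Fields **2**, 241 (1996); A. Bovier and M. Zahradník, J. Stat. Phys. **87**, 311 (1997).

[8] L. Chayes, S. B. Shlosman, and V. A. Zagrebnov, J. Stat. Phys. **98**, 537 (2000); A. C. D. van Enter, S. Romano, and V. A. Zagrebnov, arXiv:math-ph/0604065.

[9] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003); M. Biskup, L. Chayes, and N. Crawford, J. Stat. Phys. **122**, 1139 (2006); arXiv:math-ph/0501067.

[10] Q. He, I. Jauslin, J. L. Lebowitz, and R. Peled, arXiv:2510.24825.

[11] H. C. Simpson and S. J. Spector, Quart. Appl. Math. **42**, 95 (1984).

[12] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[13] J. Glimm, A. Jaffe, and T. Spencer, Ann. Phys. (N.Y.) **101**, 610 (1976).

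[14] D. C. Brydges and G. Slade, J. Stat. Phys. **159**, 421 (2015).

[15] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, arXiv:hep-th/9409094.

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
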